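\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Cloth}{Cloth}

\title{Peeling toroidal Hitomezashi patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren and Zhang proved three theorems on the homology classes, the lengths and the number of loops in a toroidal Hitomezashi pattern, using heights, excursions and knot theory respectively. We give a short elementary proof of all three. It rests on one observation: erasing the loops that bound a single cell has the same effect as shortening every run of the two defining strings by one letter. The proof also gives the exact number of loops in every pattern, which answers a question of Ren and Zhang.
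\end{abstract}

\maketitle

\section{Introduction}
Hitomezashi is a style of Japanese stitching in which the threads follow a square grid and form curves that turn at every vertex. Pete \cite{Pete} studied these curves under the name of corner percolation, and classified the closed ones by pairs of random walk excursions of equal height. Defant and Kravitz \cite{DK} proved that every closed curve has length $4$ modulo $8$, and Ren and Zhang \cite{RZshort} shortened the proof. In \cite{RZ}, Ren and Zhang carried the subject to the torus and proved three main theorems. Xie \cite{Xie} later used Pete's height function to complete their description of the noncontractible loops.

The purpose of this paper is to prove the three theorems of \cite{RZ}, in full, by one self-contained argument. We start from the definitions of \cite{RZ}, phrased so that they also cover small tori.

\begin{definition}
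\label{defn:pattern}
Let $x\in\{\pm1\}^{\ZZ/N\ZZ}$ and $y\in\{\pm1\}^{\ZZ/M\ZZ}$ be cyclic strings, with $M,N\ge1$. On the torus $\RR^2/\ZZ^2$, draw $N$ horizontal circles (rows) and $M$ vertical circles (columns), numbered in order. Direct row $j$ east if $x_j=1$ and west otherwise. Direct column $i$ north if $y_i=1$ and south otherwise. The resulting directed grid is the \textbf{toroidal Hitomezashi pattern} $\Cloth(x,y)$. We call it \textbf{symmetric} when $x=y$.

The successor of an edge is the perpendicular edge that leaves its head. Taking successors permutes the edges, and the cycles of this permutation are the \textbf{loops}. The \textbf{length} of a loop is its number of edges.
\end{definition}

\begin{definition}
\label{defn:homology}
The \textbf{homology class} of a loop is its total displacement $(\lambda,\mu)\in\ZZ^2$. Equivalently, its eastward edges outnumber its westward edges by $\lambda M$, and its northward edges outnumber its southward edges by $\mu N$. Loops of class $(0,0)$ are \textbf{trivial}, and all others are \textbf{nontrivial}.
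\end{definition}

Write $k(x)=\sum_j x_j$ and $g=\gcd(|k(x)|,|k(y)|)$. Here are the three theorems of Ren and Zhang, who state them for $M,N\geq3$.

\begin{theorem}[Homology class]
\label{thm:homology}
Let $\gamma$ be a nontrivial loop of $\Cloth(x,y)$.
\begin{enumerate}
\item If $x=y$, then $k(x)\ne0$, and $\gamma$ has class $(\varepsilon,\varepsilon)$, where $\varepsilon$ is the sign of $k(x)$.
\item In general, the class of $\gamma$ is as in the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $k(x)\ne0$ & $k(x)=0$\\
\hline
$k(y)\ne0$ & $(k(x)/g,\,k(y)/g)$ & $(0,\pm1)$\\
\hline
$k(y)=0$ & $(\pm1,0)$ & $(0,\pm1)$ or $(\pm1,0)$\\
\hline
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

\begin{theorem}[Loop length]
\label{thm:length}
Let $\gamma$ be a loop of $\Cloth(x,y)$ with length $L$ and class $(\lambda,\mu)$.
\begin{enumerate}
\item If $\gamma$ is trivial, then $L\equiv4\pmod 8$.
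\item If $\gamma$ is nontrivial and $x=y$, then $L\equiv2|k(x)|\pmod 8$.
\item If $\gamma$ is nontrivial, then $L\equiv2(\lambda M+\mu N-\mu k(x))\pmod 8$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Loop count]
\label{thm:count}\leavevmode
\begin{enumerate}
\item If $k(x)k(y)\ne0$, then $\Cloth(x,y)$ has exactly $g$ nontrivial loops.
\item Every pattern has an even number of trivial loops.
\item The number of loops of $\Cloth(x,x)$ is congruent to $N$ modulo $4$.
\item The minimum of this number, over all strings $x$ of length $N$, is $N$.
\end{enumerate}
\end{theorem}

We will obtain the last three parts from an identity. Let $p(x)$ be the number of cyclic occurrences of $+-$ in $x$. These occurrences are disjoint, and deleting them all at once leaves a cyclic string $x'$, possibly empty. Put
\[
x^{(0)}=x,\qquad x^{(r+1)}=(x^{(r)})',\qquad p_r(x)=p(x^{(r)}).
\]
Only finitely many $p_r(x)$ are nonzero.

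\begin{theorem}[Exact loop count]
\label{thm:exact}\leavevmode
\begin{enumerate}
\item The number of trivial loops of $\Cloth(x,y)$ is $2\sum_{r\ge0}p_r(x)p_r(y)$.
\item The total number of loops of $\Cloth(x,x)$ is $N+4\sum_{r\ge0}\binom{p_r(x)}{2}$.
\end{enumerate}
\end{theorem}

Let us compare the methods. In \cite{RZ}, Theorem~\ref{thm:homology} is proved with the height function and the classification of simple closed curves on the torus. Theorem~\ref{thm:length} quotes the planar results of \cite{DK,RZshort} and adds an induction over paths in a quadrant. For Theorem~\ref{thm:count}(3,4), the loops are viewed as Seifert circles of a diagram of the torus link $T(N,N)$. Part (3) is then a case analysis of Reidemeister~III moves, and part (4) uses Yamada's theorem on the braid index \cite{Yamada}. Ren and Zhang remark that they saw no easy combinatorial route to these two parts, and we know of no later proof.

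Our proof uses none of these tools. We show that erasing the loops of $\Cloth(x,y)$ that bound a single cell leaves the loops of $\Cloth(x',y')$. We call this step \emph{peeling}. After enough steps one string is constant or empty, and the loops can be read off. This gives Theorems~\ref{thm:homology}, \ref{thm:count} and~\ref{thm:exact}. For Theorem~\ref{thm:length}, a double count expresses the length of a loop through its number of turns between west and south, and peeling preserves the parity of that number.

\begin{remark}
The map $x\mapsto x'$ is the $10$-elimination of the periodic box-ball system, and the $p_r(x)$ are the conserved quantities of that system; see Yoshihara, Yura and Tokihiro \cite{YYT}. Encoding disjoint curves by the number of strands in each of several bands is the idea behind Thurston's train tracks \cite{PH}. The closest precedent for Theorem~\ref{thm:exact}(1) is Pete's bijection \cite[Proposition~1.4]{Pete}, which likewise indexes planar loops by pairs of objects, one from each string. No result from these sources is needed below.
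\end{remark}

Section~\ref{sec:homology} establishes peeling and deduces Theorem~\ref{thm:homology}. Section~\ref{sec:length} treats lengths and Section~\ref{sec:count} treats counts. We end with two questions in Section~\ref{sec:problems}.

\section{Homology class and Peeling}
\label{sec:homology}
\subsection{Peeling}
A \textbf{turn} of a loop is the passage from one of its edges to the successor. A turn is \textbf{negative} if one of its two edges points west and the other points south. Let $w(\gamma)$ be the number of negative turns of $\gamma$. We track its parity for use in Section~\ref{sec:length}.

A \textbf{square} is a loop that bounds a single cell of the grid. Every square is trivial and has $w=1$.

A string is \textbf{mixed} if it contains both signs. A mixed string $x$ has $2p(x)$ \textbf{runs}, that is, maximal cyclic intervals of equal letters, and $x'$ arises by removing one letter from each run. If $x$ is not mixed, then $p(x)=0$ and $x'=x$. In both cases $k(x')=k(x)$.

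Since $x'$ may be empty, we extend Definition~\ref{defn:pattern} to this case. In a pattern without rows, each column is a loop with no turns and with class $(0,\pm1)$. In a pattern without columns, each row is a loop with no turns and with class $(\pm1,0)$. If both strings are empty, there are no loops.

\begin{lemma}
\label{lem:block}
Let a rectangle be crossed by $a\ge0$ eastward rows and $b\ge0$ northward columns. There are $a+b$ entrances on its west and south sides, and $a+b$ exits on its north and east sides. Number each set along the boundary, from the northwest corner to the southeast corner. Then the path that starts at the $n$th entrance and turns at every vertex ends at the $n$th exit. It makes an even number of turns if and only if it joins opposite sides.
\end{lemma}
\begin{proof}
Paths move only north and east, so each of them runs from an entrance to an exit. Once the turns are rounded off the paths are disjoint, so they preserve the order. Each turn exchanges horizontal and vertical motion, which gives the last claim.
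\end{proof}

By reflection, the lemma applies to the other three choices of directions as well.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth]
\fill[gray!15] (0.5,0.5) rectangle (3.5,2.5);
\begin{scope}[thick,rounded corners=5pt]
\draw[dashed,->] (0.3,2)--(1,2)--(1,3)--(0,3)--(0,2)--(0.3,2);
\draw[dashed,->] (3,0.3)--(3,1)--(4,1)--(4,0)--(3,0)--(3,0.3);
\draw[red,->] (0,1)--(1,1)--(1,2)--(2,2)--(2,3);
\draw[blue,->] (1,0)--(1,1)--(2,1)--(2,2)--(3,2)--(3,3);
\draw[green!50!black,->] (2,0)--(2,1)--(3,1)--(3,2)--(4,2);
\end{scope}
\draw[->] (4.8,1.5)--(5.7,1.5);
\begin{scope}[xshift=6.5cm]
\fill[gray!15] (0.5,0.5) rectangle (3.5,2.5);
\begin{scope}[thick,rounded corners=5pt]
\draw[red,->] (0,1.5)--(1.5,1.5)--(1.5,3);
\draw[blue,->] (1.5,0)--(1.5,1.5)--(2.5,1.5)--(2.5,3);
\draw[green!50!black,->] (2.5,0)--(2.5,1.5)--(4,1.5);
\end{scope}
\end{scope}
\end{tikzpicture}
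\caption{Left: a block with two rows and three columns. Its first and last paths belong to squares (dashed). Right: a block with one row and two columns makes the same connections as the three remaining paths.}
\label{fig:peel}
\end{figure}

\begin{lemma}[Peeling]
\label{lem:peel}
Suppose that $x$ and $y$ are mixed. Then $\Cloth(x,y)$ has $2p(x)p(y)$ squares. Its other loops are in bijection with the loops of $\Cloth(x',y')$, and the bijection preserves the homology class and the parity of $w$.
\end{lemma}
\begin{proof}
Enclose the rows of each run of $x$ in a horizontal band, keeping these bands disjoint. In the same way, enclose the columns of each run of $y$ in a vertical band. A horizontal band meets a vertical band in a rectangle, which we call a \emph{block}. The part of a band between two consecutive blocks is a \emph{corridor}. Loops run straight through the corridors, and Lemma~\ref{lem:block} describes them in the blocks.

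A cell is bounded by a square exactly when its bottom, right, top and left sides point either east, north, west, south, or west, south, east, north. A cyclic string has as many occurrences of $-+$ as of $+-$, so there are $p(x)p(y)$ cells of each kind. Such a cell lies between two runs of $x$ and between two runs of $y$, so it meets blocks only at their corners.

Consider one block, reflected so that its rows point east and its columns point north. The rows just above and below it point west, and the columns just beside it point south. Hence the cells at its northwest and southeast corners are bounded by squares, and the cells at its other two corners are not. So the squares use precisely the first and the last path through the block. Together these two paths have one endpoint on each of the four sides; see Figure~\ref{fig:peel}. Therefore, after all squares are erased, the picture has the following description:
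\begin{quote}
every corridor has one strand fewer than before, and in every block the entrances are joined to the exits in order.
\end{quote}

Now draw $\Cloth(x',y')$ in the same bands, with one line fewer in each. Some bands may become empty, which Lemma~\ref{lem:block} allows. By that lemma, this picture fits the same description. Match the strands of the two pictures in order, corridor by corridor. The matching respects the connections in every block, so it gives a bijection of loops, and corresponding loops pass through the same cyclic sequence of corridors.

This sequence determines the total displacement of a loop. By Lemma~\ref{lem:block}, it also determines the parity of the number of turns in each visit to a block. The negative turns are exactly the turns made in blocks whose two runs consist of minus signs, so the parity of $w$ is preserved too.
\end{proof}

Peeling stops when one string is no longer mixed. At that point the pattern is explicit.

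\begin{lemma}
\label{lem:end}
Suppose that $x$ or $y$ is not mixed. Then every loop of $\Cloth(x,y)$ is nontrivial and has even $w$. If moreover both strings are nonempty, then $g>0$ and there are exactly $g$ loops, each of class $(k(x)/g,k(y)/g)$.
\end{lemma}
\begin{proof}
If a string is empty, the loops are rows or columns and the claim is clear. Otherwise, exchanging the axes if necessary, assume that every $x_j$ equals $\varepsilon\in\{\pm1\}$, so that $k(x)=\varepsilon N\neq0$.

A loop that reaches column $i$ on row $j$ takes one vertical step and continues to column $i+\varepsilon$ on row $j+y_i$. One trip through all $M$ columns thus raises it by $k(y)$ rows. So the loops correspond to the orbits of $j\mapsto j+k(y)$ on $\ZZ/N\ZZ$. There are $g$ orbits, each of size $N/g$. Each loop therefore makes $N/g$ trips and has class $(\varepsilon N/g,k(y)/g)$, as claimed.

Finally, pair the two turns at the ends of each vertical edge. As $x$ is constant, either both are negative or neither is. Hence $w$ is even.
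\end{proof}

For arbitrary $x$ and $y$, let $R\ge0$ be least such that $x^{(R)}$ or $y^{(R)}$ is not mixed. We call $\Cloth(x^{(R)},y^{(R)})$ the \textbf{core} of $\Cloth(x,y)$. Its strings still have sums $k(x)$ and $k(y)$.

\begin{corollary}
\label{cor:core}\leavevmode
\begin{enumerate}
\item $\Cloth(x,y)$ has $2\sum_{r\ge0}p_r(x)p_r(y)$ trivial loops, and each has odd $w$.
\item The nontrivial loops of $\Cloth(x,y)$ have even $w$. They are in bijection with the loops of the core, with the same homology classes.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:peel} $R$ times. A loop that is erased as a square at some step is trivial and has odd $w$. A loop that survives to the core is nontrivial and has even $w$, by Lemma~\ref{lem:end}. The number of erased loops is $\sum_{r<R}2p_r(x)p_r(y)$, and $p_r(x)p_r(y)=0$ for $r\ge R$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:homology}}{Theorem 1.3}}
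By Corollary~\ref{cor:core}(2), it is enough to examine the loops of the core.

(1) If $x=y$, the two strings of the core are equal and not mixed. When $k(x)=0$ they are empty, and the core has no loops. Otherwise Lemma~\ref{lem:end} gives $|k(x)|$ loops of class $(\varepsilon,\varepsilon)$.

(2) If $x^{(R)}$ is empty, then $k(x)=0$ and the class is $(0,\pm1)$. If $y^{(R)}$ is empty, then $k(y)=0$ and the class is $(\pm1,0)$. If neither is empty, the class is $(k(x)/g,k(y)/g)$ by Lemma~\ref{lem:end}. Each case agrees with the table.\qed

\section{Loop length and Turns}
\label{sec:length}
The length of a loop is determined exactly by its homology class and by $w$.

\begin{lemma}
\label{lem:length}
A loop $\gamma$ of class $(\lambda,\mu)$ has length
\[
L=2\bigl(\lambda M+\mu N-\mu k(x)\bigr)+4w(\gamma).
\]
\end{lemma}
\begin{proof}
For a turn on row $j$ and column $i$, put $u=x_j$ and $v=y_i$. These are the signs of its horizontal edge and of its vertical edge. The product $(1-u)(1-v)$ is $4$ for a negative turn and $0$ for any other. Summing over the $L$ turns of $\gamma$ gives
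\[
4w(\gamma)=L-\sum u-\sum v+\sum uv.
\]
Each edge of $\gamma$ belongs to two turns, so $\sum u=2\lambda M$ and $\sum v=2\mu N$.

To compute $\sum uv$, group the turns by their vertical edges. An edge of column $i$ between rows $j$ and $j+1$ contributes $y_i(x_j+x_{j+1})$. For fixed $j$, the signs $y_i$ of these edges of $\gamma$ add up to the net number of times $\gamma$ climbs from row $j$ to row $j+1$, which is $\mu$. Hence $\sum uv=\mu\sum_j(x_j+x_{j+1})=2\mu k(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
By Corollary~\ref{cor:core}, $w(\gamma)$ is odd if $\gamma$ is trivial and even otherwise. So Lemma~\ref{lem:length} gives (1) and (3). For (2), Theorem~\ref{thm:homology}(1) gives $\lambda=\mu=\varepsilon$, the sign of $k(x)$. Since $N\equiv k(x)\pmod2$, part (3) becomes
\[
L\equiv4\varepsilon N-2|k(x)|\equiv4|k(x)|-2|k(x)|=2|k(x)|\pmod8.\qedhere
\]
\end{proof}

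\begin{remark}
For a loop in the plane, the same computation gives $L=4w$, and peeling is not needed. The direction of a simple closed polygon winds once around the cycle east, north, west, south, so it passes between west and south an odd number of times. This reproves the length theorem of Defant and Kravitz.
\end{remark}

\section{Loop count; Symmetric Hitomezashi patterns}
\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (1) is contained in Corollary~\ref{cor:core}(1). For (2), we saw in the proof of Theorem~\ref{thm:homology}(1) that $\Cloth(x,x)$ has $|k(x)|$ nontrivial loops. Passing from $x^{(r)}$ to $x^{(r+1)}$ deletes $2p_r(x)$ letters, and $|k(x)|$ letters remain at the end. Thus $|k(x)|=N-2\sum_r p_r(x)$, and the total number of loops is
\[
N-2\sum_{r\ge0}p_r(x)+2\sum_{r\ge0}p_r(x)^2=N+4\sum_{r\ge0}\binom{p_r(x)}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
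If $k(x)k(y)\ne0$, both strings of the core are nonempty, so (1) follows from Corollary~\ref{cor:core}(2) and Lemma~\ref{lem:end}. Theorem~\ref{thm:exact}(1) gives (2). Theorem~\ref{thm:exact}(2) gives (3) and shows that there are at least $N$ loops. A constant string has $p_r(x)=0$ for all $r$, so it attains this bound, which proves (4).
\end{proof}

\begin{remark}
Ren and Zhang \cite[Problem~5.2]{RZ} ask for the number of loops of a general pattern modulo $4$. Corollary~\ref{cor:core} gives the number itself, namely
\[
c+2\sum_{r\ge0}p_r(x)p_r(y).
\]
Here $c=g$ if both strings of the core are nonempty, and otherwise $c$ is the sum of their lengths. The number $c$ of nontrivial loops was already determined, in other terms, in \cite{RZ,Xie}.

For example, take $x={+}{-}{+}{+}{-}{-}{+}{+}$ and $y={+}{-}{+}{+}{-}{+}{-}{+}$. Then $k(x)=k(y)=2$, and the sequences $(p_r)$ are $(2,1,0,\dots)$ and $(3,0,\dots)$. So $\Cloth(x,x)$ has $12$ loops and $\Cloth(x,y)$ has $14$, matching the residues $0$ and $2$ reported in \cite{RZ}.
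\end{remark}

\section{Open problems}
\label{sec:problems}
We close with two questions about the reach of the method.

\begin{problem}
Defant and Kravitz \cite{DK} also proved that a planar loop encloses an area congruent to $1$ modulo $4$. Does this follow from an identity like that of Lemma~\ref{lem:length}?
\end{problem}

\begin{problem}
Ren and Zhang \cite[Section~5]{RZ} propose studying oriented Hitomezashi patterns on triangular grids. Is there a version of Lemma~\ref{lem:peel} for three families of lines?
\end{problem}

\end{document}
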